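# Universal Finite-Size Scaling Function of Quantum Heisenberg Ferromagnets on Finitely Ramified Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finite-size scaling function of the magnetization of the Heisenberg ferromagnet is proved to be independent of the spin $S$ on a class of lattices whose spectral dimensions come arbitrarily close to two. The class contains the chain and the Sierpiński gaskets of all dimensions, and the couplings may vary from bond to bond. For each fixed $S$, the scaled free energy differs from the classical one by a power of the temperature, uniformly up to infinite volume. The same is shown for the susceptibility. The universality is traced to a local fact: making one spin classical multiplies the partition function by a factor almost independent of the distant surroundings.

## 1. Introduction

The classical ferromagnetic Heisenberg chain was solved by Fisher [1] for open ends and by Joyce [2] for a ring. Its susceptibility grows as $T^{-2}$. Takahashi and Yamada [3] found the same exponent for $S=1/2$ from the Bethe ansatz, and Nakamura and Takahashi [4] conjectured that the whole scaling function of the magnetization is independent of $S$.

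Nakamura, Hatano and Takahashi [5] extended the conjecture to finite chains. They calculated the classical scaling functions and tested them on chains of up to 14 sites. Takahashi, Nakamura and Sachdev [6] then described the limit by a single rotor. They attributed the classical behavior to a correlation length much longer than the thermal magnon wavelength, without estimating the error.

Rigorous work at fixed $S$ has established the leading magnon free energy in three [7], one [8] and two [9] dimensions, and spontaneous magnetization in three or more [10]. Below two dimensions the scaling part of the free energy is much smaller than the magnon term, so leading asymptotics do not determine it. On gaskets, Gefen, Aharony, Shapir and Mandelbrot [11] related the exponents of classical continuous spins to electrical resistance. We know of no published proof that quantum and classical spins share a scaling function on such a lattice.

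Here we prove this for finitely ramified lattices with arbitrary bounded ferromagnetic couplings. The conjecture of [5] is the case of spectral dimension one. In general there is no Bethe ansatz, and the lattice has loops on every scale.

In §2 we define the scaling variables and state the results. In §3 we compare classical and quantum cells in zero field. The field is included in §4, and §5 discusses the outcome. A bound on the local energy is derived in the Appendix.

## 2. Scaling Variables and Universality

A *cell of level $0$* is a connected graph with at most $A$ sites, of which $b\ge2$ are called corners. Its bonds carry couplings $J_{ij}\in[J/A,AJ]$. A cell of level $k+1$ consists of $q\ge2$ cells of level $k$, its children, glued at corners in a fixed pattern. Two corners of one cell are never identified. We assume:

- **(L1)** The pattern is connected. Each of the $b$ corners of the parent is a corner of exactly one child, and no child contains two of them.
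- **(L2)** There are a reference level-0 cell and a number $\rho>1$ with the following property. Seen from its corners, the level-1 cell made of reference cells is electrically equivalent to the reference cell with all conductances divided by $\rho$.

A *sample* $\Lambda$ is a connected graph obtained by gluing a fixed number of level-$N$ cells at corners in a fixed way. Its level-0 cells may all differ. If they all equal the reference cell, the sample is *uniform*.

The chain has $q=\rho=2$. The $d$-dimensional gasket has $q=d+1$ and $\rho=(d+3)/(d+1)$. Put
$$\alpha=\ln q/\ln\rho\ge1 .$$
The spectral dimension is $d_s=2\alpha/(1+\alpha)$, which tends to $2$ along the gaskets.

With $\boldsymbol\sigma_i=\boldsymbol S_i/S$, the Hamiltonian is
$$\mathcal H=\sum_{\langle ij\rangle}J_{ij}(1-\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j)-h\sum_i\sigma_i^z .\tag{2.1}$$
For $S=\infty$ the $\boldsymbol\sigma_i$ are classical unit vectors. Define
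$$K=\frac JT,\qquad x=\frac hT K^\alpha,\qquad y=\frac K{\rho^N},\qquad F_S=\frac{K^\alpha}{|\Lambda|}\ln\frac{Z(h)}{Z(0)} .\tag{2.2}$$
The magnetization per site is $m_S=\partial_xF_S$. The zero-field susceptibility is $\chi_S=(K^\alpha/T)\,\partial_x^2F_S|_{x=0}$.

**Theorem.** *Fix $S<\infty$ and $x_0,y_0>1$. There are $C,c>0$, independent of $N$ and of the choice of level-0 cells, such that the following hold for $K\ge C$, $|x|\le x_0$ and $y\le y_0$.*

*(a) $|F_S-F_\infty|\le CK^{-c}$.*

*(b) $|m_S-m_\infty|\le CK^{-c}$ if $|x|\ge1/x_0$ or $y\ge1/y_0$. In the second case every $x$-derivative obeys such a bound, with constants depending on its order.*

*(c) $\chi_S/\chi_\infty=1+O(K^{-c})$ and $cK^\alpha\le T\chi_S\le CK^\alpha$.*

Since $y$ may be arbitrarily small, the thermodynamic limit is included. The susceptibility exponent is therefore $\gamma=2/(2-d_s)$ for every $S$.

**Corollary.** *For uniform samples there is one function $\tilde F$ such that, for every $S$,*
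$$F_S=\tilde F(x,y)+O(K^{-c}),\qquad m_S\to\partial_x\tilde F(x,y)\quad(T\to0;\ x,y\text{ fixed}).$$
*The infinite-volume function $\lim_{j\to\infty}\tilde F(x,y\rho^{-j})$ exists and is periodic in $\ln y$.*

Chains of any length $L$ are obtained from level-0 cells with one or two bonds. The classical formulas of [5] thus become theorems for all $S$. With $y=J/TL$ fixed,
$$\frac{T^2\chi_S^{\rm open}}J\to\frac23\left[1-y(1-e^{-1/y})\right],\qquad
\frac{T^2\chi_S^{\rm peri}}J\to\frac23\Big[\sum_{l\ge0}(2l+1)e^{-l(l+1)/2y}\Big]^{-1}.$$

## 3. Finite-Size Scaling of the Cells

### 3.1 General estimates

Throughout, $K$ is large. Put
$$K_{ij}=J_{ij}/T,\qquad H=\sum K_{ij}(1-\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j),\qquad \mathcal E(f)=\sum K_{ij}|f_i-f_j|^2 .$$
A subscript restricts these sums to the bonds of a subgraph. The relevant scales are
$$r_k=\rho^k/K,\qquad t_k=q^kr_k,\qquad \mu=K^{-\alpha/(1+\alpha)} .$$
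At the *thermal level* $t_k\asymp1$ we have $r_k\asymp q^{-k}\asymp\mu$. We also put
$$\eta=1/(4\alpha),\qquad \varepsilon=\mu^{\eta/7},\qquad M=K^\delta ,$$
with $\delta>0$ small. The symbols $\lesssim$ and $O^*$ allow a factor $CM^C$ whose exponent is independent of $\delta$.

A *$k$-vertex* is a corner of a level-$k$ cell. The union of the level-$k$ cells meeting a set $X$ is denoted by $U_k(X)$.

**Geometry.** For values $v$ on the corners of a level-$k$ cell $\Gamma$, let $E_\Gamma(v)$ be half the minimum of $\mathcal E_\Gamma$ over all extensions. By (L2) and monotonicity in the conductances,
$$E_\Gamma(v)\asymp r_k^{-1}\max_{a,a'}|v_a-v_{a'}|^2 .$$
Summing over levels shows that any two sites of $\Gamma$ have effective resistance at most $Cr_k$ within $\Gamma$. Also $|\Gamma|\asymp q^k$.

A *level-$k$ cutoff* is the harmonic interpolation of values $0$ and $1$ on the $k$-vertices. Its energy is at most $C/r_k$ in each cell where it is not constant.

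**Resistance inequality.** Chen [12, Theorem 1], using [13], proved that the transpositions of spins $1/2$ on a connected network satisfy $1-T_{ij}\le R_{ij}\sum K_{i'j'}(1-T_{i'j'})$, where $R_{ij}$ is the effective resistance. Write each spin as $2S$ symmetrized spins $1/2$, and apply this to one constituent per site. For $i\ne j$ in a connected subgraph $D$, we get
$$0\le1-\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j\le R^D_{ij}H_D .\tag{3.1}$$
Write the total spin of $D$ as $S|D|-\nu_D$. Summing (3.1) over pairs gives
$$\nu_D\le Ct_kH_D\tag{3.2}$$
when $D$ consists of a bounded number of level-$k$ cells.

**Odd operators.** Let $X$ be a bounded Hermitian two-spin operator that changes sign under exchange. Its compression to the multiplet of spin $2S$ vanishes. The Schwarz inequality gives, for every $\lambda>0$,
$$\pm X\le\lambda+C\lambda^{-1}(1-\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j).\tag{3.3}$$
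Let $n_i=S-u\cdot\boldsymbol S_i$ for a unit vector $u$. If $X$ also annihilates the state $n_i=n_j=0$, the first term can be replaced by $\lambda(n_i+n_j)$.

**Frozen spins.** To *freeze* a site along $u$ is to compress to its coherent state, which replaces $\boldsymbol\sigma_i$ by $u$. This preserves operator inequalities and lowers partition functions. To *make a site classical* is to freeze it and average over $u$ with the normalized measure $du$.

For $h\ge0$, the partition function is largest when all frozen sites point upward. We call this the *alignment inequality*. To see it, expand in spins $1/2$ as in [14]. Apart from scalars, which are largest for upward directions, $-\mathcal H$ is a nonnegative combination of transpositions and one-spin projectors. Each term of the exponential series is then a product over cycles of traces of products of projectors. Such a trace has its largest modulus, and is positive, when the projectors coincide.

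**Entropy.** Cells of one level overlap only in corners. The Gibbs variational principle, with subadditivity and the triangle inequality for the entropy, therefore gives
$$\ln\operatorname{Tr}e^{-\sum_\Gamma A_\Gamma}\le\sum_\Gamma\big(\ln\operatorname{Tr}_\Gamma e^{-A_\Gamma}+C\big)\tag{3.4}$$
for Hermitian $A_\Gamma$ acting on $\Gamma$.

Let $k_0$ be the last level with $t_{k_0}\le c_0/\ln K$, where $c_0$ is small. In a cell of this level, (3.2) gives $e^{-H_\Gamma/2}\le(2|\Gamma|)^{-\nu_\Gamma}$. The sector $\nu_\Gamma=\nu$ has dimension at most $C|\Gamma|^{\nu+1}$. Hence
$$\ln\operatorname{Tr}_De^{-H_D/2}\le C\ln K\cdot\#\{\text{level-}k_0\text{ cells in }D\}.\tag{3.5}$$

**A variational bound.** Let $V$ be a Hermitian contraction with range in a subspace. Let $Z'$ be the partition function of the Hamiltonian compressed to that subspace. Then
$$Z'\ge Z\langle V^2\rangle\exp\Big(-\frac{\langle[V,[H,V]]\rangle}{2\langle V^2\rangle}\Big).\tag{3.6}$$
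Indeed, for an eigenvector $\psi$ of energy $E$,
$$(V\psi,HV\psi)=E\|V\psi\|^2+\tfrac12(\psi,[V,[H,V]]\psi).$$
Apply Jensen's inequality first in each vector $V\psi$ and then to the sum over $\psi$. An average over directions $u$ may be included in that sum.

Suppose $V$ is a real function of the $n_i$, on sites that have no field and no frozen neighbor. Only hopping terms then contribute to the double commutator, so
$$|\langle[V,[H,V]]\rangle|\le C\sum_{i,j}K_{ij}\big\langle\mathbf 1_{n_i\ge1}\,(V(n-e_i+e_j)-V(n))^2\big\rangle .\tag{3.7}$$

**Lemma 1.** *Let $P$ be a set of at most $b$ sites of a sample, and let $Z^P$ be the zero-field partition function with $P$ frozen upward. For $k_0\le k\le N$,*
$$\operatorname{Tr}e^{-H+H_{U_k(P)}/2}\le\exp(Cq^{k-k_0}\ln K)\,Z^P .$$

The proof is in the Appendix.

### 3.2 The classical case

We use a decimation in the spirit of hierarchical models [15]. Let $Z_\Gamma(\mathbf u)$ be the partition function of a cell with corners frozen along $\mathbf u=(u_1,\dots,u_b)$. Put
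$$W_\Gamma(\mathbf u)=\frac{Z_\Gamma(\mathbf u)}{Z_\Gamma(\uparrow)},\qquad G_\Gamma=e^{-E_\Gamma},\qquad\|\psi\|_\Gamma=\sup|\psi|\,e^{E_\Gamma/2}.$$

Let $\Gamma$ have level $k$, and let $\Gamma_j$ be its $q^\ell$ descendants of level $k-\ell$. For functions $W_j$ of their corners, let $\mathcal R(W)$ be the integral of $\prod_jW_j$ over the inner $(k-\ell)$-vertices, with area measure on the sphere. We divide it by the integral of $\prod_jG_j$ over planar vectors with zero corner values. Set $\mathcal T(W)=\mathcal R(W)/\mathcal R(W)(\uparrow)$. For classical spins, $W_\Gamma=\mathcal T(W_{\Gamma_j})$ exactly.

**Lemma 2.** *There is $C_1$, independent of $\ell$, and there are $a_\ell>0$ such that the following hold for $r_k\le a_\ell$ and $\|W_j-G_j\|_{\Gamma_j}\le a_\ell$.*

*(i) $\|\mathcal R(G)-G_\Gamma\|_\Gamma\le C_\ell r_k^{1/2}$.*

*(ii) As a linear map of any one argument, $\mathcal R$ has norm at most $C_1/2$.*

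*(iii) On rotation-invariant functions, $\mathcal T$ has Lipschitz constant $C_1$ for the norm $\max_j\|\cdot\|_{\Gamma_j}$.*

*Proof.* Write $r=r_k$ and $E=E_\Gamma$. Split a vector field into its harmonic part and a fluctuation. Then $\sum_jE_j=E+\Theta$, where $\Theta$ is the energy of the fluctuation. Thus $\mathcal R$ is a multilinear map of norm at most $C_\ell$. By choosing $a_\ell$ small, it suffices to estimate its derivative at $G$.

Fix $j$. By (L1), the child of $\Gamma$ containing $\Gamma_j$ has at most one corner of $\Gamma$. Subtract a constant so that the harmonic field vanishes at that corner, or at any corner if there is none. Test the field against the function with the same corner values that vanishes at all other $(k-1)$-vertices. This function has energy at most $CE$ and vanishes on the chosen child. By the Schwarz inequality, the other children carry harmonic energy at least $cE$. Using $|v+v'|^2\ge|v|^2/4-|v'|^2/3$ in those children, we obtain for every field
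$$\tfrac12E_j\le(\tfrac12-c)E+\tfrac23\Theta ,\tag{3.8}$$
with $c$ independent of $\ell$.

Replace $G_j$ by $\psi_j$ with $\|\psi_j\|_{\Gamma_j}\le1$. By (3.8), configurations with some vector farther than $r^{0.45}$ from $u_1$ contribute less than any power of $r$ to the norm. On the remaining configurations, project onto the plane perpendicular to $u_1$. Energies and area elements change by $O_\ell(r^{0.8})$. Taking $\psi_j=G_j$ proves (i).

For invariant $\psi_j$, choose a base corner of $\Gamma_j$, taking the corner of $\Gamma$ if there is one. Rotate its vector to $u_1$ along the shortest arc. Let $\xi$ be the projections of the other $b-1$ corner vectors after this rotation. We use $\xi$ as their relative coordinates, which changes the energies by $O_\ell(r^{0.35})$. Now $\psi_j$ is an even function of $\xi$, which we extend by zero.

Up to $o(1)$ in norm as $r\to0$, the integral equals $e^{-E}I_j(1)$, where
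$$I_j(s)=\mathbb E\,\Phi(s\xi_j+\zeta),\qquad\Phi=\psi_je^{E_j},\qquad|\Phi|\le e^{E_j/2}.$$
Here $\xi_j$ is the harmonic value of $\xi$. The vector $\zeta$ is Gaussian of dimension $2(b-1)$ with density proportional to $e^{-P(\zeta)}$, where $P(\zeta)$ is the least $\Theta$ that produces $\zeta$. A trial field supported on the corners of $\Gamma_j$ gives $P\le CE_j$.

By (3.8), $|I_j(1)|\le Ce^{E/2}$. Applied to $\psi_j=e^{-E_j/2}$, this proves (ii).

The function $I_j$ is even. Differentiating the Gaussian density twice gives
$$I_j''(s)=\mathbb E\big[\Phi(s\xi_j+\zeta)\,(4P(\zeta,\xi_j)^2-2P(\xi_j))\big].$$
Using (3.8) again, we find $|I_j(1)-I_j(0)|\le CE_j(\xi_j)e^{(1/2-c)E}$. Since $\sum_jE_j(\xi_j)=E$,
$$e^{-E}\sum_j|I_j(1)-I_j(0)|\le Ce^{-E/2},$$
with $C$ independent of $\ell$. Up to $o(1)$, the left side bounds the derivative of $\mathcal T$ at $G$. This proves (iii). ∎

Fix $\ell$ so large that
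$$C_1\le\rho^{\ell/4},\qquad C_1^{\ln K/(\ell\ln\rho)}\le\varepsilon^{-1/4}.\tag{3.9}$$
Levels used in the decimation are from now on multiples of $\ell$. The expansion used for (i) also applies within a level-0 cell. Induction then gives, for classical spins and small $r_k$,
$$\|W_\Gamma-G_\Gamma\|_\Gamma\le Cr_k^{1/2}.\tag{3.10}$$

### 3.3 The quantum case

Choose $k_B$ with $t_{k_B}\asymp M$. Let $Z_0$ be the zero-field partition function of the sample with no frozen sites.

**Proposition.** *Consider a sample with any frozen sites and with local fields satisfying $\sum|h_i|/T\le M$. Let $o$ be a $k_B$-vertex such that $B=U_{k_B}(o)$ contains no field and no frozen site. Let $Z$ and $Z^o$ be the partition functions before and after $o$ is made classical. Then*
$$|Z-\kappa_oZ^o|\le\varepsilon\kappa_oZ^o+e^{-M}Z_0 ,\tag{3.11}$$
*where $0<\kappa_o\le K^2$ depends only on $S$, $K$ and the network $B$.*

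*Proof.* In this proof $H$ includes the fields and frozen sites. With $n_i=S-u\cdot\boldsymbol S_i$, define
$$Z(g)=\int du\operatorname{Tr}e^{-H_g},\qquad H_g=H+gn_o .$$
This decreases from $Z$ to $Z^o$, and $-\partial_g\ln Z(g)=\langle n_o\rangle$. Averages include the integral over $u$. We assume for now that $Z(g)\ge e^{-3M}Z_0$.

We use the Duhamel product (see [16])
$$(X,X')=\int_0^1\langle e^{\tau H_g}X^\dagger e^{-\tau H_g}X'\rangle\,d\tau,$$
with norm $\|\cdot\|$. The map $\mathcal LX=[X,H_g]$ is self-adjoint for this product, and
$$(X,\mathcal LX')=\langle[X',X^\dagger]\rangle,\qquad\langle X^\dagger X\rangle=\Big(X,\frac{\mathcal L}{e^{\mathcal L}-1}X\Big).\tag{3.12}$$
For Hermitian $X$ it follows that
$$0\le\langle X^2\rangle-\|X\|^2\le\tfrac1{12}\langle[X,[H_g,X]]\rangle .\tag{3.13}$$

*Step 0: local bounds.* Put $Y=H_B+gn_o$. Lemma 1 gives $\int du\operatorname{Tr}e^{-H_g+Y/2}\le e^{CM}Z(g)$. Consequently, for Hermitian $X$,
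$$\pm X\le\lambda(Y+1)\quad\Longrightarrow\quad|\langle X\rangle|+\|X\|\le CM\lambda .\tag{3.14}$$
Indeed, $f(s)=Z(g)^{-1}\int du\operatorname{Tr}e^{-H_g+sX}$ is entire and log-convex on the real axis, and $|f(s)|\le f(\operatorname{Re}s)$. Thus $|f|\le e$ on a disk of radius $1/(CM\lambda)$. Cauchy's estimate then bounds $f'(0)=\langle X\rangle$ and $f''(0)=\|X\|^2$.

Put $\mu_g=\mu+1/g$. Regard $u$ as an extra frozen site attached to $o$. Then (3.1) gives $n_i\lesssim\mu_gY$ throughout $B$. If $i\ne j$ have resistance at most $Cr$ within $B$, then (3.1), (3.3) and (3.14) give
$$\langle1-\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j\rangle\lesssim r,\qquad
\|\sigma_i^\beta-\sigma_j^\beta\|\lesssim r^{1/2},\qquad
|\langle n_i-n_j\rangle|\lesssim(\mu_gr)^{1/2}\tag{3.15}$$
for each spin component $\beta$.

*Step 1: $g\le g_-=\mu^{-1/4}$.* Let $z(t)$ be the mean of $\operatorname{Tr}e^{-H+v\cdot\boldsymbol\sigma_o}$ over the sphere $|v|=t=gS$. Taking the Laplacian in $v$ gives
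$$z''+2z'/t=z\sum_\beta\|\sigma_o^\beta\|^2 .$$
Let $\partial B$ denote the corners, other than $o$, of the cells of $B$. Take a cutoff equal to one on $U_{k_B-1}(o)$ and zero on $\partial B$, and normalize it to a probability distribution $w$. Put $\bar{\boldsymbol\sigma}=\sum w_i\boldsymbol\sigma_i$.

By (3.15), $\|\sigma_o^\beta-\bar\sigma^\beta\|\lesssim\mu^{1/2}$ and $\langle\bar{\boldsymbol\sigma}^2\rangle=1+O^*(\mu)$. The double commutator in (3.13) is at most $C(\mathcal E(w)+gw_o^2)\lesssim\mu$. Hence $\sum_\beta\|\sigma_o^\beta\|^2=1+O^*(\mu^{1/2})$. Comparison with the equations of constant coefficient yields
$$Z(g)=Z\,\frac{e^{-t}\sinh t}t\,\big(1+O^*(\mu^{1/4})\big).\tag{3.16}$$

*Step 2: the magnon density for $g_-\le g\le g_+=\mu^{-1-\eta/3}$.* We derive a controlled form of the decoupling in [17]. Take $u$ as the $z$-axis, and put $a_i=S_i^+/\sqrt{2S}$ and $a(f)=\sum f_ia_i$. For $f$ supported in $B\setminus\partial B$, direct commutation gives
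$$\mathcal La(f)=a(\hat\Omega f)-R(f),\qquad(\hat\Omega f)_i=S^{-1}\sum_jK_{ij}(f_i-f_j)+g\delta_{io}f_o,$$
$$R(f)=S^{-2}\sum_{\langle ij\rangle}K_{ij}(f_i-f_j)(a_in_j-n_ia_j).$$
Apply the refined form of (3.3) on each bond, with $\lambda$ proportional to $|f_i-f_j|$. Then (3.14) gives
$$\|R(f)\|^2\lesssim\mu_g\,\mathcal E(f).\tag{3.17}$$
Let $\Omega$ be $\hat\Omega$ with Dirichlet conditions on $\partial B$.

Let $D=U_k(o)$ with $r_k\asymp1/g_+$. Let $\Gamma\subset D$ be a cell with $|\Gamma|\asymp\mu^{-3/4}$, so that its resistance scale is $r'=\mu^{1+\eta}$. From now on $w$ is the uniform distribution on $\Gamma$. We claim that, for $i\in\Gamma$,
$$\langle n_i\rangle=\|a(w)\|^2+w\cdot\varphi(\Omega)w+O^*(\mu_g\mu^{\eta/2}),\qquad\varphi(\omega)=\frac1{e^\omega-1}-\frac1\omega .\tag{3.18}$$

With $\mathcal N=\sum_{i\in\Gamma}n_i$, angular momentum algebra gives
$$a(w)^\dagger a(w)=\frac{(\mathcal N-\nu_\Gamma)(2S|\Gamma|-\mathcal N-\nu_\Gamma+1)}{2S|\Gamma|^2}.$$
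This differs from $\mathcal N/|\Gamma|$ by at most $\nu_\Gamma/|\Gamma|+C\mathcal N^2/|\Gamma|^2$. The first term has mean $O^*(r')$. For the second, dominate $\mathcal N$ by $\sum\theta_in_i$, where $\theta$ is a cutoff equal to one on $\Gamma$ and supported in the adjacent cells. Equations (3.7), (3.13) and (3.14) give
$$\langle\mathcal N^2\rangle/|\Gamma|^2\lesssim\mu_g^2+\mu_g/(r'|\Gamma|^2)\lesssim\mu_g\mu^{1/4}.$$
Together with (3.15), this shows $\langle n_i\rangle=\langle a(w)^\dagger a(w)\rangle+O^*(\mu_g\mu^{\eta/2})$.

Put $z_p=2\pi\mathrm ip$ and $s_p=\|\mathcal L(\mathcal L-z_p)^{-1}a(w)\|$ for $p\ge1$. Partial fractions in (3.12) give
$$\langle a(w)^\dagger a(w)\rangle=\|a(w)\|^2-\tfrac12\sum_iw_i^2\langle\sigma_i^z\rangle+2\sum_{p\ge1}s_p^2 .$$
For $p\ge0$, let $f_p=(\Omega-z_p)^{-1}w$. Then
$$a(w)=(\mathcal L-z_p)a(f_p)+R_p,\qquad R_p=R(f_p)+a(e_p),\tag{3.19}$$
where $e_p=w-(\hat\Omega-z_p)f_p$ is the flux of $f_p$ at $\partial B$.

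For $p\ge1$ this flux is negligible. Arrange the thermal cells of $B$ in shells by their adjacency distance from $o$. Let $\Sigma_l$ be the sum of $\mathcal E_{\Gamma'}(f_p)+\sum_{\Gamma'}|f_p|^2$ over the cells $\Gamma'$ in shells $l,l+1,\dots$. In each thermal cell,
$$\max_{\Gamma'}|f_p|^2\le C\mu\Big(\mathcal E_{\Gamma'}(f_p)+\sum_{\Gamma'}|f_p|^2\Big).$$
Test the equation for $f_p$ against $\bar f_p$ times a cutoff that rises across shell $l$. The real and imaginary parts give $\Sigma_{l+1}\le C(\Sigma_l-\Sigma_{l+1})$, so $\Sigma_l$ decays geometrically. Comparing resistances shows that at least $cr_{k_B}/\mu\ge M^c$ shells precede $\partial B$. Therefore $|e_p|\le K^Ce^{-cM^c}/p$.

By (3.17) and the spectral theorem for $\Omega$, we now have $\sum_{p\ge1}\|R_p\|^2\lesssim\mu_g/|\Gamma|$. Equations (3.12) and (3.19) give
$$s_p^2=\operatorname{Re}\big(a(w),\mathcal L(\mathcal L-z_p)^{-1}a(w)\big)=\sum_iw_i\langle\sigma_i^z\rangle\operatorname{Re}f_{p,i}+O(s_p\|R_p\|).$$
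Moreover $2\sum_{p\ge1}\operatorname{Re}f_p=(\varphi(\Omega)+\frac12)w$, and $-\frac12\le\varphi\le0$. The Schwarz inequality first gives $\sum s_p^2\le C/|\Gamma|$, and then
$$2\sum_{p\ge1}s_p^2=w\cdot(\varphi(\Omega)+\tfrac12)w+O^*(\mu_g^{1/2}/|\Gamma|).$$
The error is $O^*(\mu_g\mu^{1/4})$, which proves (3.18).

*Step 3: integration from $g_-$ to $g_+$.* The spherical Laplacian in $u$ of $\operatorname{Tr}e^{-H_g}$ integrates to zero. This gives the exact identity
$$\|a_o\|^2=\langle\sigma_o^z\rangle/g .\tag{3.20}$$
Choose $\Gamma\ni o$. Then (3.15) and (3.18) yield
$$\langle n_o\rangle=g^{-1}+w\cdot\varphi(\Omega)w+O^*(\mu_g\mu^{\eta/2}).\tag{3.21}$$
The explicit terms depend only on $g$ and the network $B$. The error integrates to $O^*(\mu^{\eta/6})$.

*Step 4: from $g_+$ to infinity.* Set $g=g_+$ and $r=1/g_+$. The function $f_0=\Omega^{-1}w$ is nonnegative and attains its maximum in $D$. There $f_0^2\le Cr\,f_0\cdot\Omega f_0\le Cr\max f_0$. Hence $f_0\le Cr$ and $\mathcal E(f_0)\le Cr$.

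Outside $D$, the maximum principle bounds $f_0$ by $Cr$ times the equilibrium potential of $D$ relative to $\partial B$. The total flux of $f_0$ is therefore at most $Cr/r_{k_B}$.

By (3.15) and (3.20), $\|a(w)\|\lesssim r^{1/2}$, and $\|a_i\|\lesssim\mu^{1/2}$ on $\partial B$. It follows that
$$\|R_0\|\lesssim(\mu r)^{1/2}+r\mu^{-1/2}\lesssim r^{1/2}\mu^{\eta/6}.$$
Equation (3.19) now gives $\|a(w)\|^2\le w\cdot\Omega^{-1}w+O^*(r\mu^{\eta/6})$. Insert this into (3.18) and use $(e^\omega-1)^{-1}\le2\omega^{-2}$. For every $i\in D$,
$$\langle n_i\rangle\le2\sum_jf_{0,j}^2+O^*(r\mu^{\eta/6})\lesssim r\mu^{\eta/6}.$$

Take $V=\prod_i\theta_i^{n_i}$, where the cutoff $\theta$ vanishes at $o$, equals one outside the interior of $D$, and has energy at most $C/r$. Both $1-\langle V^2\rangle$ and the right side of (3.7) are $O^*(\mu^{\eta/6})$. Thus (3.6) gives $Z^o=Z(g_+)(1+O^*(\mu^{\eta/6}))$.

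*Conclusion.* Define $\kappa_o$ from the explicit terms of (3.16) and (3.21). Since $\varphi\le0$, we have $\kappa_o\le Cg_+\le K^2$. For small $\delta$ the errors total less than $\varepsilon$.

If $Z\ge e^{-2M}Z_0$, the same formulas give $Z(g)\ge K^{-3}Z$ as long as our assumption holds. By continuity it therefore holds up to $g_+$. If $Z<e^{-2M}Z_0$, then (3.11) follows from $Z^o\le Z$. ∎

To start the decimation, choose $k_1$ with $q^{k_1-k_B}\asymp M$.

**Lemma 3.** *For a quantum cell of level $k_1$, $W_\Gamma=G_\Gamma\,(1+O^*(\mu^{1/2}))+O(e^{-M})$.*

*Proof.* With frozen corners, (3.1) gives $H\ge cE_\Gamma$. Also $\ln\operatorname{Tr}e^{-H/2}\lesssim1$ by (3.5), and $Z_\Gamma(\uparrow)\ge1$. So both $W_\Gamma$ and $G_\Gamma$ are below $e^{-M}$ unless $E_\Gamma\lesssim1$, which we now assume.

Let $u=u_1$, and let $\pi_a=O^*(\mu^{1/2})$ be the components of the corner vectors perpendicular to $u$. Let $u_a(s)$ be the unit vectors with perpendicular components $s\pi_a$, for $0\le s\le1$. A harmonic product state has energy $O^*(1)$, so $\langle H\rangle\lesssim1$ along this path. Moreover $n_i\lesssim\mu H$.

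Let $v$ be the harmonic extension of $\pi_a/(u\cdot u_a(s))$. Rotation about $u\times v_a$ moves each corner along the path. Infinitesimal rotations of inner spins change $H$ by commutators, which have zero mean. Hence
$$\partial_s\ln Z_\Gamma=\sum K_{ij}\,\big(u\times(v_i-v_j)\big)\cdot\langle\boldsymbol\sigma_i\times\boldsymbol\sigma_j\rangle .$$
Write
$$\boldsymbol\sigma_i\times\boldsymbol\sigma_j=(\boldsymbol\sigma_i-\boldsymbol\sigma_j)\times u+(\boldsymbol\sigma_i-u)\times(\boldsymbol\sigma_j-u).$$
By harmonicity, the first term reduces to corner values and contributes $-2sE_\Gamma(\mathbf u)+O^*(\mu)$. The second has the form of $R(f)$ and contributes $O^*(\mu^{1/2})$ by (3.3). Integrating over $s$ proves the lemma. ∎

Now let $\Gamma$ have level $k\ge k_1+\ell$, and apply the Proposition at its inner $(k-\ell)$-vertices. Lemma 1, with $\Gamma$ as the sample, gives $Z_0\le K^CZ_\Gamma(\uparrow)$. The factors $\kappa_o$ cancel in the ratio, leaving
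$$W_\Gamma=(1+O(\varepsilon))\,\mathcal T(W_{\Gamma_j})+O(K^Ce^{-M}).\tag{3.22}$$

Each decimation multiplies an unweighted supremum norm by at most $K^C$, and there are $O(\ln K)$ decimations. The additive errors therefore stay below $e^{-M/2}$. All cell-norm bounds below are understood after subtracting such a term.

Lemmas 2 and 3, with (3.9), (3.10) and (3.22), give for $k\ge k_1$ and small $r_k$
$$\|W_\Gamma^S-W_\Gamma^\infty\|_\Gamma\le C\varepsilon^{3/4},\qquad\|W_\Gamma^S-G_\Gamma\|_\Gamma\le C(r_k^{1/2}+\varepsilon^{3/4}).\tag{3.23}$$

## 4. Magnetization and Susceptibility

### 4.1 Cells in a magnetic field

By symmetry take $h\ge0$. In both the quantum and the classical model, remove the field from $U_{k_B}(o)$ for every $k_1$-vertex $o$. This changes $F_S$ and $F_\infty$ by $O(1/M)$.

Let $s_\Gamma\le Cx_0r_k^\alpha$ be the total remaining $h/T$ in $\Gamma$, and put $W_\Gamma^h=Z_\Gamma(\mathbf u;h)/Z_\Gamma(\uparrow;0)$. For total field at most one, the Proposition gives
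$$W_\Gamma^h=(1+O(\varepsilon))\,\mathcal R(W^h_{\Gamma_j})/\mathcal R(W_{\Gamma_j})(\uparrow).\tag{4.1}$$
We first show that, in both models,
$$\|W_\Gamma^h-e^{s_\Gamma u_1^z}W_\Gamma\|_\Gamma\le Cs_\Gamma(r_k^{1/2}+\varepsilon^{1/2}).\tag{4.2}$$

Place a field of total strength $\pm1$ on the permitted sites of a single level-$k_1$ descendant. Call the resulting weight $W_\Gamma^\pm$, and let $X_\Gamma=W_\Gamma^\pm-e^{\pm u_1^z}W_\Gamma$.

At level $k_1$, the bounds in Lemma 3 give $\langle\sigma_i^z\rangle=u_1^z+O^*(\mu^{1/2})$. Hence $\|X_\Gamma\|_\Gamma\le C\varepsilon$ there. At higher levels only one descendant $\Gamma_j$ carries the field, and (4.1) gives
$$\|X_\Gamma\|_\Gamma\le C_1\|X_{\Gamma_j}\|_{\Gamma_j}+C(r_k^{1/2}+\varepsilon^{3/4}).$$
The last term accounts for the difference between the first corners of $\Gamma_j$ and $\Gamma$. To bound it, replace all weights by $G$ using (3.23); that difference is at most $C(r_k(E+\Theta))^{1/2}$.

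By (3.9), $\|X_\Gamma\|_\Gamma\le C(r_k^{1/2}+\varepsilon^{1/2})$. For classical spins the same recursion starts at level $0$.

The actual field is a convex combination of zero and such unit fields, the latter with total weight $s_\Gamma$. Log-convexity of the partition function gives
$$e^{-s_\Gamma u_1^z}W_\Gamma^h\le W_\Gamma+Cs_\Gamma\max|X_\Gamma| ,$$
and likewise for the reversed field. The inequality $W^h_\Gamma W^{-h}_\Gamma\ge W_\Gamma^2$ supplies the lower bound. This proves (4.2).

Choose $k_*$ with $r_*=r_{k_*}\asymp\varepsilon^{1/(2\alpha+1)}$. Choose $k_\dagger\le N$ with $r_{k_\dagger}$ of the order of a small constant, so that all $W^h$ up to that level lie in the ball of Lemma 2.

At level $k_*$, the quantum and classical weights $W^h$ differ by at most $C\varepsilon^{1/2}$, by (3.23) and (4.2). Each use of (4.1) multiplies the difference by at most $C_1q^\ell$ and adds $C\varepsilon^{3/4}$. The total amplification is at most $Cr_*^{-\alpha-1/4}$. At level $k_\dagger$ the difference is therefore $O(r_*^{1/4})$.

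The classical weight at this level is bounded below. To see this, extend the polar angles of the corner vectors harmonically. By the argument for (3.8), the harmonic energies of descendants decrease geometrically with depth. At a bounded depth they are all below one. On a neighborhood of this configuration of fixed measure, (3.10) bounds all descendant weights below. We conclude that, at level $k_\dagger$,
$$c\le W_\Gamma^{h,\infty}\le C,\qquad W_\Gamma^{h,S}=W_\Gamma^{h,\infty}\,(1+O(K^{-c})).\tag{4.3}$$

### 4.2 The free energy and the magnetization

Suppose first that $\Lambda$ has $Q\le M^{1/2}$ cells of level $k_\dagger$. Make all their corners classical. The additive error from the Proposition is at most $K^{CQ}e^{-M}Z_0$, which is negligible because $Z(h)\ge Z_0$. The factors $\kappa_o$ cancel in $Z(h)/Z(0)$. By (4.3), the logarithm of this ratio differs from its classical value by $O(QK^{-c})$. Since $Q\asymp|\Lambda|/K^\alpha$, this is (a).

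Divide a larger sample into cells $\Gamma'$, each having of order $M^{1/2}$ cells of level $k_\dagger$. Freezing their corners upward bounds $Z_\Lambda$ below, and (3.4) bounds it above. By the Proposition and the alignment inequality, the free and upward-frozen partition functions of $\Gamma'$ differ by a factor of at most $K^C$. Thus
$$\ln Z_\Lambda(h)=\sum_{\Gamma'}\big(\ln Z_{\Gamma'}(h)+O(\ln K)\big).\tag{4.4}$$
For classical spins, (4.3) gives (4.4) with error $O(1)$ at every level $\ge k_\dagger$, because only $b$ factors involve the corners of $\Gamma'$. The extra error in $F_S$ is $O(M^{-1/2}\ln K)$. This proves (a) in all volumes.

For $y\ge1/y_0$, the derivatives of $F_S$ are bounded multiples of cumulants of a bounded variable. Interpolation with (a) then proves (b) in this case.

For $x\ge1/x_0$, we use the Lee–Yang theorem: the classical Heisenberg ferromagnet has only purely imaginary zeros in $h$ [18]. Hence $Z_\infty(h)/Z_\infty(0)=\prod_j(1+h^2/h_j^2)$ with real $h_j$, and $F_\infty''\le F_\infty'/x\le1/x$. Convexity of $F_S$ and (a), used on a slightly larger interval, complete the proof of (b).

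For the Corollary, compare the uniform classical samples $(K,N)$ and $(\rho K,N+1)$ at equal $x$. By (L2), level $k$ of the first has the same harmonic energies as level $k+1$ of the second. Their total fields $s_\Gamma$ at level $k_*$ agree to relative order $K^{-c}$. The comparison above therefore applies, and their scaled free energies differ by $O(K^{-c})$.

These errors are summable along $K\rho^j$, which defines $\tilde F$. Parts (a) and (b) transfer the limit to every $S$. Finally, the classical form of (4.4) shows that $\tilde F(x,y\rho^{-j})$ is a Cauchy sequence in $j$.

### 4.3 The susceptibility

We use the complex rotation of [19]. Let $v$ be real, with differences at most one across bonds. Conjugation by $\exp\sum v_iS_i^z$ changes the Hermitian part of $H$ by at most $C\mathcal E(v)$, and it multiplies $S_i^\pm$ by $e^{\pm v_i}$. Rotation invariance, the Trotter formula and Hölder's inequality give, in zero field,
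$$|(\sigma_i^z,\sigma_j^z)|\le Ce^{-|v_i-v_j|+C\mathcal E(v)}\le Ce^{-cR_{ij}} .\tag{4.5}$$
In the last step $v$ is a small multiple of the potential of a unit current from $i$ to $j$. The same bound holds classically.

Level-$k$ cutoffs show that at most $CK^\alpha(1+R)^\alpha$ sites lie within resistance $R$ of a given site. Since $T\chi=|\Lambda|^{-1}\sum_{i,j}(\sigma_i^z,\sigma_j^z)$, we obtain $T\chi\le CK^\alpha$. Up to an error $O(K^{\alpha-c})$, we may also omit the field-free sites of §4.1 and all pairs of level-$k_\dagger$ cells at resistance greater than $\ln^2K$.

Put independent fields on one remaining pair of cells. Surround the pair by a region containing $K^{c'}$ cells of level $k_\dagger$, with $c'$ small, and make all their corners classical. By the Proposition and (4.3), the generating function of the two fields equals a mixture of classical ones with various boundary vectors, up to $O(K^{-c})$.

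The boundary vectors have an effect of only $O(K^{-c})$. Indeed, the corner vectors form a Markov field with weights in $[c,C]$. The pair is separated from the boundary by $c\ln K$ disjoint cuts of bounded size, namely the boundaries of the sets $B_k$ in the Appendix. At each cut, two boundary conditions can be coupled with probability at least $c$.

The quantum and classical generating functions thus agree to $O(K^{-c})$. By interpolation, so do their second derivatives. Summing over pairs gives $T|\chi_S-\chi_\infty|\le CK^{\alpha-c}$.

It remains to bound $\chi_\infty$ below. Differentiate (4.2) at $s_\Gamma=0$ for a level-$k_\dagger$ cell. On the event $E_\Gamma\le1$, $u_1^z\ge1/2$, its conditional magnetization is at least $cK^\alpha$. This event has probability at least $c$ by (4.3). Classical ferromagnetic two-point functions are nonnegative, so $T\chi_\infty\ge cK^\alpha$. This proves (c). ∎

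## 5. Discussion

The spin enters the partition function through the cell normalizations $Z_\Gamma(\uparrow)$ and the constants $\kappa_o$. These contain the magnon free energy and its interaction corrections. They cancel from the magnetic response, so they never have to be calculated.

The origin of the cancellation is visible in (3.21). Rotation invariance fixes the zero-frequency part of the local magnon density through (3.20). The nonzero frequencies decay beyond the thermal wavelength and cannot detect the rest of the sample.

The exponent $c$ obtained here is small, and we do not claim that it is optimal. We have no closed form for $\tilde F$ on the gaskets. Finite ramification is essential to the proof, so the corresponding question on the Sierpiński carpet and the square lattice is not settled here.

## Appendix. The Local Energy

We first estimate the cost of freezing a few sites.

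**Lemma A.** *Let $H'$ be obtained from the zero-field $H$ by halving some couplings. Take a bounded number of $k_0$-vertices $p$ with disjoint neighborhoods $U_{k_0}(p)$. Let $\bar H$ be the total mean energy of these neighborhoods in the Gibbs state of $H'$. Freezing all the $p$ upward lowers $\ln\operatorname{Tr}e^{-H'}$ by at most $C(\bar H+\ln K)$.*

*Proof.* Choose the largest $l\le k_0$ with $t_l(\bar H+1)\le c_1$, where $c_1$ is small. If there is no such $l\ge1$, then $\bar H\ge cK$. In that case the claim follows because the bonds at the sites $p$ have total norm $O(K)$.

Otherwise $1/t_l\le C(\bar H+\ln K)$. Put $D_p=U_l(p)$ and $D_p'=U_{l-1}(p)$. By (3.2), all the $D_p$ have maximal total spin with probability at least $1/2$.

Let $\theta$ be a cutoff that vanishes on each $D'_p$ and equals one outside the interiors of the $D_p$. For independent directions $u_p$, put
$$V=\prod_p\prod_{i\in D_p}\theta_i^{\,S-u_p\cdot\boldsymbol S_i}.$$
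Let $\Pi_u(X)$ project a set $X$ onto complete polarization along $u$. Let $P_X$ project onto its maximal spin $\mathsf s=S|X|$. The coherent-state identities [20] are
$$\int\Pi_u\,du=\frac{P_X}{2\mathsf s+1},\qquad\int u\,\Pi_u\,du=\frac{\boldsymbol S_XP_X}{(\mathsf s+1)(2\mathsf s+1)} .$$
The first gives $\langle V^2\rangle\ge c\prod_pq^{-l}$. With $X=D'_p\setminus\{i\}$ and $i\in D_p$, the two identities and (3.1) give
$$\int(S-u\cdot\boldsymbol S_i)\,\Pi_u(X)\,du=P_X\frac{S+\sum_{j\in X}(S^2-\boldsymbol S_i\cdot\boldsymbol S_j)}{(\mathsf s+1)(2\mathsf s+1)}\le Cq^{-l}\big(q^{-l}+r_lH_{D_p}\big).$$

For a bond in $D_p$, the operator in (3.7) is at most
$$(\theta_i-\theta_j)^2\,n_i\,\Pi_{u_p}(X)\prod_{p'\ne p}\Pi_{u_{p'}}(D'_{p'}).$$
Since $\mathcal E(\theta)\le C/r_l$, we obtain
$$\langle[V,[H',V]]\rangle/\langle V^2\rangle\le C(1/t_l+\bar H).$$
Now apply (3.6), followed by the alignment inequality. ∎

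*Proof of Lemma 1.* The iteration is a variant of the hole-filling method [21]. Put $B_k=U_k(U_k(P))$ for $k\le N$, and $B_{N+1}=\Lambda$. Each $B_k$ consists of a bounded number of cells. By (L1), $U_k(B_k)\subset B_{k+1}$. Define the increasing nonnegative sequence
$$\Psi_k=\ln\big(\operatorname{Tr}e^{-H+H_{B_k}/2}/Z^P\big).$$

Consider the Gibbs state of $H'=H-H_{B_k}/2$. By the Peierls–Bogoliubov inequality, the bonds of $U_k(B_k)$ outside $B_k$ have mean energy at most $2\Psi_{k+1}$.

Fix a large integer $I$, and let $k\ge k_0+I+2$. For each $l=k-I,\dots,k-1$, enlarge $B_k$ by the level-$l$ cells that meet its boundary. The enlarged set has a bounded number of boundary sites $p$, and their neighborhoods $U_{k_0}(p)$ are disjoint.

Each such neighborhood lies in a level-$(l+1)$ cell at an old boundary site. It shares no bond with the level-$(l-1)$ cell at that site. A bond therefore occurs for at most three values of $l$. For some $l$, the neighborhoods have total mean energy $\bar H\le6\Psi_{k+1}/I$.

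Freeze these boundary sites upward, using Lemma A. The trace then factorizes. By (3.5), the inner factor is at most $\exp(Cq^{k-k_0}\ln K)$. The outer factor is the partition function with the whole inner region frozen upward, so it is at most $Z^P$. Hence
$$\Psi_k\le\frac CI\,\Psi_{k+1}+Cq^{k-k_0}\ln K,$$
with $C$ independent of $I$.

Choose $I$ so that $C/I\le1/(2q)$. Iterate up to $\Psi_{N+1}$, which is at most $Cq^{N-k_0}\ln K$ by (3.5). This gives $\Psi_k\le Cq^{k-k_0}\ln K$. The remaining levels $k_0\le k<k_0+I+2$ follow by monotonicity. ∎
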